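# Which quantum knot invariants detect mutation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every simple complex Lie algebra, we determine the irreducible representations whose Reshetikhin–Turaev invariant separates some pair of mutant knots. The invariant fails to do so if and only if the highest weight is $k\eta$, where $\eta$ is a sum of distinct fundamental weights conjugate under diagram automorphisms and $k$ is at most a bound that we tabulate. We also show that a colored HOMFLY-PT polynomial separates the Conway knot from the Kinoshita–Terasaka knot exactly when its color is not a rectangle.

## 1. Introduction and main theorem

Let $\mathfrak g$ be a simple complex Lie algebra of rank $r$, with simply connected group $G$ and Cartan subalgebra $\mathfrak h$. We number the simple roots $\alpha_i$, the fundamental weights $\varpi_i$ and the Chevalley generators $e_i,f_i$ as in Bourbaki, and call $\theta$ the highest root. The automorphism group $\Gamma$ of the Dynkin diagram acts on $\mathfrak g$ and $G$ by permuting the generators.

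For a dominant weight $\lambda$, we call $V_\lambda$ the irreducible representation, $v_\lambda$ a highest weight vector, and $\Gamma_\lambda$ the stabilizer of $\lambda$ in $\Gamma$. We write $J_\lambda(K)$ for the Reshetikhin–Turaev invariant of an oriented, zero-framed knot $K$ colored by $V_\lambda$. The parameter $q$ is generic, and the unknot has value $1$.

**Definition 1.1.** Take a ball whose boundary meets a knot in four points. Reglue it by a half-turn that permutes these points, and reverse the orientation of both inner strands if necessary. The result is a *mutant* of the knot, and a *positive* mutant if no reversal was needed. An invariant *detects mutation* if it separates some pair of mutants.

**Definition 1.2.** A weight is *basic* if it equals $\sum_{i\in O}\varpi_i$ for a nonempty set $O$ of nodes lying in a single $\Gamma$-orbit.

The colored Jones polynomials do not detect mutation [MT], nor do the HOMFLY-PT polynomials of two-strand satellites [LL]. Morton and Cromwell [MC] proved that $J_\lambda$ does not detect it when $V_\lambda\otimes V_\lambda$ is multiplicity-free, and Stembridge [St] classified such products. In the other direction, the results we know of are computations for $\mathfrak{sl}_N$ with particular small colors, notably $(2,1)$, $(3,1)$ and $(4,2)$ [MC, MR, Mo, NRS, B+]. We decide the question for all $\mathfrak g$ and $\lambda$.

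**Theorem 1.3.** *For each basic weight $\eta$, let $m_\eta\in\{0,1,\infty\}$ be given by Table 1. Let $\lambda$ be a dominant weight.*

*(i) If $\lambda=k\eta$ with $\eta$ basic and $0\le k\le m_\eta$, then $J_\lambda$ does not detect mutation.*

*(ii) In every other case, $J_\lambda$ separates some pair of positive mutants.*

*(iii) Fix a partition with $\ell$ rows whose diagram is not a rectangle. For all $N\ge \ell$, with at most seven exceptions, the $\mathfrak{sl}_N$ invariant with this color separates the Conway knot from the Kinoshita–Terasaka knot.*

**Table 1.** The basic weights, sorted by $m_\eta$.

| $\mathfrak g$ | $m_\eta=\infty$ | $m_\eta=1$ | $m_\eta=0$ |
|---|---|---|---|
| $A_r$ | all $\varpi_i$ | $\varpi_i+\varpi_{r+1-i}$, for $r\ge2$ and $i=1$ or $i=r/2$ | $\varpi_i+\varpi_{r+1-i}$, for $1<i<r/2$ |
| $B_r$, $C_r$ | $\varpi_1,\varpi_r$ | all others | none |
| $D_{r\ge4}$ | $\varpi_1,\varpi_{r-1},\varpi_r$ | all others with at most two terms | $\varpi_1+\varpi_3+\varpi_4$, for $r=4$ |
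| $E_6$ | $\varpi_1,\varpi_6$ | $\varpi_2$ | all others |
| $E_7$ | $\varpi_7$ | $\varpi_1,\varpi_2$ | all others |
| $E_8$ | none | $\varpi_1,\varpi_8$ | all others |
| $F_4$ | none | $\varpi_1,\varpi_4$ | $\varpi_2,\varpi_3$ |
| $G_2$ | none | $\varpi_1,\varpi_2$ | none |

By (i) and (iii), the two-variable colored HOMFLY-PT polynomial separates the Conway and Kinoshita–Terasaka knots if and only if the partition is not a rectangle. The proof also shows that the weight system of $V_\lambda$ depends only on the intersection graph of a chord diagram precisely in case (i).

*Example 1.* For $\mathfrak{sl}_3$, the weights in (i) are $k\varpi_1$, $k\varpi_2$ and $\varpi_1+\varpi_2$. So the smallest representations that detect mutation are the $15$-dimensional one used in [MR] and its dual. For $\mathfrak{sl}_5$, the square of the $75$-dimensional representation $V_{\varpi_2+\varpi_3}$ has repeated summands, yet its invariant does not detect mutation.

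In Section 2 we reduce (i) and (ii) to deciding whether a certain involution has one eigenvalue ("pure" weights) or two ("mixed" weights). For point (i), we check purity in Section 3.

For point (ii), we adapt the method by which Le Floch and Smilga [LFS] classified the action of the longest Weyl group element on zero-weight spaces. Since the Cartan product has no zero divisors, mixed weights form an ideal of a monoid (Section 4). This leaves finitely many weights for each algebra, which we treat in Section 5 by passing to lower rank or to a zero-weight space.

Point (iii) is proved in Section 6, by combining (i) with a positivity argument and one published computation.

## 2. A criterion for detecting mutation

Let $\Sigma$ be the stabilizer in $\Gamma$ of some dominant weight, and $\mathcal M^\Sigma$ the monoid of dominant weights fixed by $\Sigma$. For $\lambda\in\mathcal M^\Sigma$, the group $H=G\rtimes\Sigma$ acts on $V=V_\lambda$, with $\Sigma$ fixing $v_\lambda$. Put
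$$\mathcal A=(\operatorname{End}V\otimes\operatorname{End}V)^H=\operatorname{End}_H(V\otimes V).$$
This algebra contains the operator $P$ that exchanges the two factors. Conjugation by $P$ is the involution $\mathrm{fl}(a\otimes b)=b\otimes a$.

**Definition 2.1.** The weight $\lambda$ is *$\Sigma$-pure* if $\mathrm{fl}$ is the identity on $\mathcal A$, and *$\Sigma$-mixed* otherwise. We omit $\Sigma$ when $\Sigma=\Gamma_\lambda$.

**Proposition 2.2.** *If $\lambda$ is pure, then $J_\lambda$ does not detect mutation. If $\lambda$ is mixed, then $J_\lambda$ separates two positive mutants.*

For an $H$-module $U$, let $M_\nu(U)$ be its space of highest weight vectors of weight $\nu$. It is a module over the stabilizer $\Sigma_\nu$, which is trivial, $\mathfrak S_2$ or $\mathfrak S_3$. By Clifford theory these modules determine $U$, and $U$ is multiplicity-free if and only if they all are. In that case
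$$\dim M_\nu(U)\le 1,\ 2,\ 4\qquad\text{for }\Sigma_\nu=1,\ \mathfrak S_2,\ \mathfrak S_3\text{ respectively}.\tag{1}$$

Let $x\mapsto x^t$ be the anti-involution of $\mathfrak g$ that fixes $\mathfrak h$ and exchanges $e_i$ with $f_i$. It extends to $H$ by $\gamma^t=\gamma^{-1}$ for $\gamma\in\Sigma$. A bilinear form is *contravariant* if $(hu,v)=(u,h^tv)$ for all $h\in H$. The space $V$ has a nondegenerate symmetric contravariant form. Transposition for this form gives a second involution of $\mathcal A$, namely $\mathrm{rev}(a\otimes b)=a^t\otimes b^t$.

**Lemma 2.3.** *The following conditions are equivalent, and they imply $\mathrm{rev}=\mathrm{id}$:*

*(a) $V\otimes V$ is a multiplicity-free $H$-module;*

*(b) $\lambda$ is $\Sigma$-pure;*

*(c) $\operatorname{End}V$ is a multiplicity-free $H$-module.*

**Proof.** A nonzero contravariant pairing between irreducible $H$-modules $E,E'$ is perfect, and puts $M_\nu(E)$ and $M_\nu(E')$ in $\Sigma_\nu$-invariant duality. All $\Sigma_\nu$-modules are self-dual, so $E\simeq E'$. Hence, if a multiplicity-free module $U$ has a nondegenerate contravariant form, its summands are orthogonal, and transposition is the identity on $\operatorname{End}_H U$.

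Assume (a). Then $\mathrm{rev}=\mathrm{id}$ by this observation. Moreover $\mathcal A$ is commutative and contains $P$, which gives (b).

Now identify the vector space $\mathcal A$ with $\operatorname{End}_H(\operatorname{End}V)$, letting $a\otimes b$ act by $x\mapsto \operatorname{tr}(bx)\,a$. Then $\mathrm{fl}$ is transposition for the form $\operatorname{tr}(xy)$. If (b) holds, the identity is thus an anti-automorphism of $\operatorname{End}_H(\operatorname{End}V)$. So this algebra is commutative, which is (c).

Under the same identification, $\mathrm{fl}\circ\mathrm{rev}$ is transposition for the contravariant form $\operatorname{tr}(x^ty)$. So (c) gives $\mathrm{fl}\circ\mathrm{rev}=\mathrm{id}$. As this is an anti-automorphism of $\operatorname{End}_H(V\otimes V)$, we get (a). ∎

A chord diagram on two oriented strands defines an element of $U(\mathfrak g)^{\otimes2}$: put the Casimir tensor on each chord and multiply along the strands. It therefore acts on $V\otimes V$.

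**Lemma 2.4.** *If $\Sigma=\Gamma_\lambda$, these operators span $\mathcal A$.*

**Proof.** We first recall why every $\operatorname{Aut}(\mathfrak g)$-invariant tensor $\tau\in\mathfrak g^{\otimes p}$ is a combination of contractions of the bracket and the Killing form (compare [Sc]). Let $\mathfrak k$ be a compact real form and $f\in\Lambda^3\mathfrak k$ its structure tensor. The stabilizer of $f$ in $O(\mathfrak k)$ is $\operatorname{Aut}(\mathfrak k)$, so $of\mapsto o\tau$ is a well-defined continuous map on the orbit of $f$. Approximate it by polynomial maps and average over $O(\mathfrak k)$. This exhibits $\tau$ as a limit of values at $f$ of equivariant polynomial maps $\Lambda^3\mathfrak k\to\mathfrak g^{\otimes p}$. These values form a linear subspace, so $\tau$ is one of them. The first fundamental theorem for $O(\mathfrak k)$ gives the claim.

By complete reducibility, invariants in $U(\mathfrak g)^{\otimes2}$ lift to invariant tensors. So $(U(\mathfrak g)^{\otimes2})^{\operatorname{Aut}\mathfrak g}$ is spanned by unitrivalent graphs with legs on the two strands. Components without legs are scalars. The other trivalent vertices are removed one at a time using $[x,y]=xy-yx$. Thus this space is exactly the span of the chord diagrams.

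Its image lies in $\mathcal A$. Conversely, lift $S\in\mathcal A$ to an $H$-invariant $u\in U(\mathfrak g)^{\otimes2}$. Choose a central $z\in U(\mathfrak g)$ that acts by $1$ on $V_\lambda$, and by $0$ on $V_{\gamma\lambda}$ for $\gamma\in\Gamma\setminus\Gamma_\lambda$. Then
$$\frac1{|\Gamma_\lambda|}\sum_{\gamma\in\Gamma}\gamma\big((z\otimes1)u\big)$$
is $\operatorname{Aut}(\mathfrak g)$-invariant and acts as $S$. ∎

A chord diagram $D$ on a circle acts on $V$ by a scalar $w(D)$; this is the weight system of $V$. Its deframing is $w'(D)=\sum_{E}(-c)^{|E|}w(D\setminus E)$, where $E$ runs over sets of chords and $c$ is the Casimir eigenvalue.

Suppose two disjoint arcs of the circle are such that their union contains both ends or neither end of each chord. A *mutation* of $D$ exchanges these arcs, reverses both, or does both. We use two known results.

- With $q=e^h$ and the Casimir tensor suitably scaled, $J_\lambda(K)=\sum_n h^nw'(Z_n(K))$, where $Z=\sum Z_n$ is the Kontsevich integral, normalized to be $1$ on the unknot [LM, CDM]. In particular, take a singular knot whose chord diagram $D$ has $n$ chords. The alternating sum of $J_\lambda$ over its resolutions is $h^nw'(D)+O(h^{n+1})$.
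- An invariant of this form takes equal values on all mutants if and only if its weight system depends only on the intersection graph. Two chord diagrams have the same intersection graph if and only if they are related by mutations [CL].

**Proof of Proposition 2.2.** Two arcs as above divide $D$ into two-strand diagrams $S$ and $T$, and
$$w(D)\dim V=\operatorname{tr}_{V\otimes V}(PST).$$
Exchanging the arcs replaces $S$ by $\mathrm{fl}(S)$. Reversing them replaces $S$ by $\mathrm{rev}(S)$, because $t\otimes t$ fixes the Casimir tensor. If $\lambda$ is pure, Lemma 2.3 shows that mutations preserve $w$, and hence $w'$. So $J_\lambda$ does not detect mutation.

Suppose that $\lambda$ is mixed. The trace form of $V\otimes V$ is nondegenerate on the semisimple algebra $\mathcal A$, and $P$ is invertible in $\mathcal A$. By Lemma 2.4 there are therefore chord diagrams $S,T$ with
$$\operatorname{tr}(PST)\ne\operatorname{tr}(P\,\mathrm{fl}(S)\,T).$$
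Choose them with the least total number of chords. By minimality, the two corresponding circle diagrams satisfy $w'(D)-w'(D')=w(D)-w(D')\neq0$.

Realize $S$ and $T$ by singular two-string links, stack them, add one crossing, and close up. This gives a singular knot with diagram $D$. A half-turn of the first string link about the vertical axis gives one with diagram $D'$. The alternating sums of $J_\lambda$ over their resolutions differ. Corresponding resolutions have the same sign and are positive mutants, so $J_\lambda$ separates one such pair. ∎

## 3. Proof of (i): that the listed weights are pure

We check condition (a) of Lemma 2.3. It suffices to do so for a subgroup of $H$.

For most of the list, the square is already multiplicity-free for $G$. For the weights $k\eta$ with $m_\eta=\infty$ this is due to Littelmann [Li]. For the fundamental weights of $B_r$ and $C_r$, and the exceptional entries with $m_\eta=1$, it is part of [St]. Those exceptional entries are the five adjoint representations and the representations of dimension $7$, $26$, $912$, $3875$ of $G_2$, $F_4$, $E_7$, $E_8$.

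In type $D_r$, the remaining representations are $\Lambda^i\mathbb C^{2r}$ for $2\le i\le r-1$, up to triality. The subgroup $G\rtimes\mathfrak S_2$ acts on them through $O(2r)$. By skew Howe duality [Ho], the multiplicity space of each irreducible $O(2r)$-module occurring in $\Lambda(\mathbb C^{2r}\otimes\mathbb C^2)$ is an irreducible $\mathfrak{so}_4$-module, and $\Lambda^i\otimes\Lambda^i$ is a weight space for $\mathfrak{so}_4$. Weight spaces of irreducible $\mathfrak{so}_4$-modules have dimension at most one. So $\Lambda^i\otimes\Lambda^i$ is multiplicity-free for $O(2r)$.

Two families remain, both for $\mathfrak{sl}_N$. Let $\sigma$ be the diagram involution and $M_\nu=M_\nu(V\otimes V)$. We claim that $\dim M_\nu\le2$, with equality only if $\sigma\nu=\nu$.

For $V=\mathfrak g$ this is classical: the only repeated summand of $\mathfrak g\otimes\mathfrak g$ is $\mathfrak g$, which occurs twice.

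In the other family $N=2n+1$, and the Young diagram of $V$ has two columns, of heights $n+1$ and $n$. Let $\nu$ have columns $a\ge b\ge c\ge d\ge0$, with sum $2N$. After transposing, $\dim M_\nu$ counts the Littlewood–Richardson tableaux of shape $(a,b,c,d)/(n+1,n)$ and content $(n+1,n)$. Their first row contains only 1's and their fourth only 2's. Such a tableau is determined by the number $u$ of 1's in its second row, and column strictness forces $u\in\{0,1\}$.

- If $u=0$, all $n-d$ entries 2 of rows two and three are read before any 1 outside the first row. Hence $n-d\le a-n-1$, that is, $a+d\ge N$.
- If $u=1$, the third row contains $N-a$ entries 1, and these must cover the fourth row. Hence $a+d\le N$.

If both tableaux exist, then $a+d=b+c=N$, so $\nu$ is self-dual. This proves the claim.

By Jantzen's twining formula [Ja] (see also [HS]), for $\sigma\nu=\nu$ the trace of $\sigma$ on $M_\nu$ is a tensor product multiplicity for an algebra of type $B$ or $C$ and rank $\lfloor N/2\rfloor$. Its nodes are the $\sigma$-orbits of nodes, and the highest weights keep their coefficients. In both families, the trace is thus a multiplicity in the square of a fundamental representation, so it is $0$ or $1$. When $\dim M_\nu=2$ the trace is even, hence $0$, and $\sigma$ has two distinct eigenvalues. So every $M_\nu$ is multiplicity-free, and (i) follows from Proposition 2.2.

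## 4. Cartan product: the ideal of mixed weights

Let $U^+\subset G$ be a maximal unipotent subgroup. The algebra $R=\mathbb C[G/U^+]$ is the direct sum of all the $V_\lambda$. Its multiplication is the Cartan product $V_\lambda\otimes V_\mu\to V_{\lambda+\mu}$, and we may arrange that $v_\lambda v_\mu=v_{\lambda+\mu}$. The group $\Gamma$ acts on $R$ by algebra automorphisms sending $v_\lambda$ to $v_{\gamma\lambda}$. Since $G/U^+\times G/U^+$ is irreducible, $R\otimes R$ is a domain.

The next lemma is the analogue of [LFS, Lemma 4.2], whose authors credit Vinberg with the idea.

**Lemma 4.1.** *If $\lambda$ is $\Sigma$-mixed and $\mu\in\mathcal M^\Sigma$, then $\lambda+\mu$ is $\Sigma$-mixed.*

**Proof.** Multiplication by $v_\mu\otimes v_\mu$ is an injection
$$M_\nu(V_\lambda\otimes V_\lambda)\longrightarrow M_{\nu+2\mu}(V_{\lambda+\mu}\otimes V_{\lambda+\mu}).$$
It commutes with $\Sigma_\nu=\Sigma_{\nu+2\mu}$, so a repeated constituent on the left gives one on the right. ∎

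Multiplying invariants also produces our first mixed weights.

**Lemma 4.2.** *Let $\mu$ be a dominant root. If there are roots $\alpha,\beta,\gamma$ of the same length as $\mu$ with $\alpha+\beta+\gamma=0$, then $2\mu$ is $\Sigma$-mixed for every $\Sigma$.*

**Proof.** Let $x_\alpha,x_\beta,x_\gamma\in V_\mu$ be nonzero vectors of these weights, and $b$ the invariant bilinear form on $V_\mu$. There is an invariant trilinear form $c$ with $c(x_\alpha,x_\beta,x_\gamma)\ne0$.

Indeed, for $\mu=\theta$ take $c(x,y,z)=b([x,y],z)$; both forms are then invariant under $\operatorname{Aut}(\mathfrak g)$. Otherwise $\Gamma$ is trivial, and we use Kumar's theorem [Ku]. It says that the submodule generated by a tensor product of two extremal vectors contains the irreducible module having the sum of their weights as an extremal weight. So some equivariant map $V_\mu\otimes V_\mu\to V_\mu$ is nonzero on $x_\alpha\otimes x_\beta$. Composing it with $b$ gives $c$.

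Let $C$ be the closure of the orbit of highest weight vectors in $V_\mu$. Quadratic functions on $C$ form the module $V_{2\mu}^*$. Hence the two functions
$$b(x,y)\,b(y,z)\,b(z,x)\qquad\text{and}\qquad c(x,y,z)^2$$
on $C^3$ are $H$-invariant elements of $(V_{2\mu}^*)^{\otimes3}$. The first is nonzero, because $C$ spans $V_\mu$ and $C^3$ is irreducible. It vanishes at $(x_\alpha,x_\beta,x_\gamma)$, where the second does not. They are therefore independent, and the $H$-module $V_{2\mu}^*$ occurs at least twice in $V_{2\mu}\otimes V_{2\mu}$. ∎

The hypothesis holds for $\mu=\theta$ outside types $A_1$ and $C_r$ (which includes $B_2=C_2$). It also holds for the short dominant root in types $C_{r\ge3}$, $F_4$ and $G_2$.

## 5. Proof of (ii): that all other weights are mixed

Let $\lambda$ be a weight not covered by (i), and put $\Sigma=\Gamma_\lambda$. The monoid $\mathcal M^\Sigma$ is freely generated by the basic weights attached to the $\Sigma$-orbits of nodes. If $\lambda$ involves only one generator $\eta$, then $\Sigma=\Gamma_\eta$ and $\lambda=k\eta$ with $k>m_\eta$. By Lemma 4.1, it is enough to prove three statements:

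- $\eta+\eta'$ is $\Sigma$-mixed whenever $\eta,\eta'$ are distinct generators;
- $2\eta$ is mixed whenever $m_\eta=1$;
- $\eta$ is mixed whenever $m_\eta=0$.

We use Lemmas 5.1 and 5.2, which are proved at the end of the section. For the weight under consideration, let $s$ be the number of nodes in its support. Let $L$ be the Levi subgroup whose simple roots are the nodes outside the support. The space $\mathfrak g^L$ has dimension $s$, with the fundamental coweights of the support as a basis.

**The weights $\eta+\eta'$.** The support consists of two $\Sigma$-orbits, so $\Sigma$ fixes a plane in $\mathfrak g^L$. By Lemma 5.2, the $H$-module $\mathfrak g$ occurs twice in $\operatorname{End}V_{\eta+\eta'}$. Lemma 2.3 shows that the weight is $\Sigma$-mixed.

**The weights $2\eta$ with $m_\eta=1$.** By Lemma 5.1, it suffices to find a $\Sigma$-stable subdiagram on which $\eta$ restricts to a root satisfying the hypothesis of Lemma 4.2. We take:

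- for $\varpi_{r/2}+\varpi_{r/2+1}$ in $A_r$, the two middle nodes;
- for $\varpi_i$ in $B_r$, $C_r$ or $D_r$, the nodes $i-1,\dots,r$;
- for a weight with two terms in $D_r$, the subdiagram $A_3$ joining its two nodes;
- for $\varpi_2$ in $E_7$, the subdiagram $E_6$, and for $\varpi_1$ in $E_8$, the subdiagram $E_7$;
- in the remaining cases, the whole diagram.

**The weights with $m_\eta=0$ in type $A$.** Let $\eta=\varpi_i+\varpi_{N-i}$ for $\mathfrak{sl}_N$, with $i\ge2$ and $N-2i\ge2$. As in Section 3, consider Littlewood–Richardson tableaux of shape
$$(N-i+2,\ N-i,\ i,\ i-2)/(N-i,\ i)$$
and content $(N-i,i)$. For each $x\in\{0,1,2\}$ there is one with $x$ entries 2 in row two, $2-x$ in row three and $i-2$ in row four. This gives a multiplicity at least $3$, so $\eta$ is mixed by (1).

**The weights with $m_\eta=0$ in type $E$, except $\varpi_2$ in $E_8$.** Let $Q$ be the space of quadratic forms on $\mathfrak g$ that vanish on the orbit of root vectors. Then $S^2\mathfrak g^*=V_{2\theta}\oplus Q$ and $Q=\mathbb C\oplus X$. Here $X$ is irreducible, of dimension $650$, $1539$, $3875$ for $r=6,7,8$. Its zero-weight space has dimension $20$, $27$, $35$ (see for example the tables in [LFS]). The weight $2\theta$ occurs only once in $S^2\mathfrak g^*$, so no weight of $Q$ is twice a root.

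An element of the zero-weight space $Q^0$ that vanishes on $\mathfrak h$ has the form $\sum_{\alpha>0}c_\alpha\xi_\alpha\xi_{-\alpha}$, where the $\xi_\alpha$ are the root coordinates. It also vanishes on the nilpotent cone of each root subalgebra $\mathfrak{sl}_2$, so every $c_\alpha$ is zero. Comparing dimensions, restriction is an isomorphism $Q^0\simeq S^2\mathfrak h^*$ of Weyl group modules.

Under a root $\mathfrak{sl}_2$, the space $Q^0$ meets only summands of dimensions $1$ and $3$. So a vector of $Q^0$ is killed by $e_j$ exactly when the $j$-th simple reflection fixes it. Thus $Q^L$ is the space of invariants of the Weyl group of $L$ in $S^2\mathfrak h^*$. If the diagram of $L$ has $c$ components, we get
$$\dim X^L=\frac{s(s+1)}2+c-1 .$$
By Lemma 5.2 this is the multiplicity of $X$ in $\operatorname{End}V_\eta$.

When $\Gamma_\eta$ is trivial, $\eta$ is the fundamental weight of an interior node, and the multiplicity is $c\ge2$. Otherwise $\eta$ is $\varpi_4$, $\varpi_1+\varpi_6$ or $\varpi_3+\varpi_5$ in $E_6$, and the multiplicity is at least $3$. In both cases $\eta$ is mixed, by (1) and Lemma 2.3.

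**The last four weights.** In each row of Table 2, $Y$ is an orthogonal representation with $\Lambda^2Y=\mathfrak g\oplus X$ and $X$ irreducible. Each simple root $\alpha_i$ in the support of $\eta$ is an extremal weight of $Y$, so $2\alpha_i$ is not a weight of $\Lambda^2Y$.

Let $p$ be the number of pairs of opposite nonzero characters of $\mathfrak g^L$ occurring in $Y$. In the first three rows, these correspond to the coefficients $\pm1,\pm2,\pm3$ of $\alpha_i$ in the weights of $Y$. In the last row, the coefficients of $\alpha_1,\alpha_3,\alpha_4$ in the positive roots take all seven nonzero values in $\{0,1\}^3$.

Each pair gives an $L$-invariant in $\Lambda^2Y$, so $\dim X^L\ge p-s$. In the last row, $\Lambda^2(\mathfrak g^L)$ contributes three more invariants. The resulting bounds violate (1), so Lemmas 5.2 and 2.3 show that $\eta$ is mixed.

**Table 2.** Lower bounds for the multiplicity of $X$ in $\operatorname{End}V_\eta$.

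| $\mathfrak g$ | $\eta$ | $\Gamma_\eta$ | $Y$ | $p$ | $\dim X^L$ |
|---|---|---|---|---|---|
| $E_8$ | $\varpi_2$ | $1$ | $\mathfrak g$ | $3$ | $\ge2$ |
| $F_4$ | $\varpi_2$ | $1$ | $\mathfrak g$ | $3$ | $\ge2$ |
| $F_4$ | $\varpi_3$ | $1$ | $V_{\varpi_4}$ | $3$ | $\ge2$ |
| $D_4$ | $\varpi_1+\varpi_3+\varpi_4$ | $\mathfrak S_3$ | $\mathfrak g$ | $7$ | $\ge7$ |

With Proposition 2.2 this proves (ii), subject to the two lemmas. Both are standard when $\Sigma$ is trivial.

**Lemma 5.1.** *Let $\lambda\in\mathcal M^\Sigma$, and let $\mathfrak g'$ be the simple subalgebra given by a connected $\Sigma$-stable subdiagram on which $\Sigma$ acts faithfully. If the restriction of $\lambda$ to $\mathfrak g'$ is $\Sigma$-mixed, then so is $\lambda$.*

**Proof.** The irreducible $\mathfrak g'$-module $V'=U(\mathfrak g')v_\lambda$ is $\Sigma$-stable, and is killed by $e_j$ for every node $j$ outside the subdiagram. So each space of $\mathfrak g'$-highest vectors of a given weight in $V'\otimes V'$ lies in some $M_\nu(V_\lambda\otimes V_\lambda)$. As $2\lambda-\nu$ is a sum of roots of $\mathfrak g'$, the weight $\nu$ and its restriction have the same stabilizer in $\Sigma$. A repeated constituent therefore stays repeated. ∎

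**Lemma 5.2.** *Let $\lambda\in\mathcal M^\Sigma$, and let $U$ be an $H$-module in which $2\alpha_i$ is not a weight for any $i$ in the support of $\lambda$. Then $\operatorname{Hom}_G(U,\operatorname{End}V_\lambda)\simeq(U^*)^L$ as $\Sigma$-modules.*

**Proof.** Write $\lambda=\sum\lambda_i\varpi_i$. By [PRV], the map sending $\varphi$ to the functional $u\mapsto(\varphi(u)v_\lambda,v_\lambda)$ is an isomorphism onto
$$\{\xi\in(U^*)^0: e_i^{\lambda_i+1}\xi=0\text{ for all }i\}.$$
It commutes with $\Sigma$. The conditions with $\lambda_i>0$ hold automatically by the hypothesis, and the others say that $\xi$ is $L$-invariant. ∎

## 6. Proof of (iii): that one pair of knots serves for all non-rectangular colors

In this section $\lambda$ is a partition. We may replace $\mathfrak{sl}_N$ by $\mathfrak{gl}_N$, which does not change the invariants of zero-framed knots. Let $K$ and $K'$ be the Conway and Kinoshita–Terasaka knots, which are mutants. Let $\delta(N,\lambda)$ be the coefficient of $h^{11}$ in $\log J_\lambda(K)-\log J_\lambda(K')$. It suffices to show that, for non-rectangular $\lambda$, this is a polynomial of degree exactly $7$ in $N$.

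For $\lambda=(2,1)$, the difference $J_\lambda(K)-J_\lambda(K')$ was computed in [NRS], extending [MC]. Up to a sign and a monomial, and with $a=q^N$, it is
$$(a-1)(a-q^2)(aq^2-1)(a-q^3)^2(aq^3-1)^2(q-1)^2(q^3-1)^2\left(\frac{q^7+1}{q+1}\right)^{2}.$$
Hence
$$\delta(N,(2,1))\ \text{ is a nonzero multiple of }\ N(N^2-4)(N^2-9)^2.\tag{2}$$

Kerov's transition measure of $\lambda$ is a probability measure of mean zero. Its atoms are the contents of the boxes that can be added to $\lambda$. Let $\mu_2,\mu_3,\dots$ be its moments, and give $\mu_j$ weight $j$. For a partition $\pi$ and $d=|\lambda|$, put
$$p^\#_\pi(\lambda)=d(d-1)\cdots(d-|\pi|+1)\,\frac{\chi^\lambda(\pi,1^{d-|\pi|})}{\chi^\lambda(1^d)},$$
where $\chi^\lambda$ is the symmetric group character and the value is $0$ if $d<|\pi|$. By [IO, §§2–4], $p^\#_\pi$ is a polynomial in the $\mu_j$ of weight at most $|\pi|+\ell(\pi)$.

The following lemma is a form of the genus expansion of colored HOMFLY-PT polynomials (compare [MMS]).

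**Lemma 6.1.** *A connected unitrivalent diagram with $2n$ vertices and legs on a circle acts on $V_\lambda$ by $\sum_{e\ge0}N^ef_e(\lambda)$. Here $f_e$ is a polynomial in the $\mu_j$, independent of $N$, of weight at most $n+2-e$.*

**Proof.** Suppose that the diagram has $k$ legs, so that its graph has Euler characteristic $k-n$. The $\mathfrak{gl}_N$ rule [BN] expands it into a signed sum of connected oriented ribbon surfaces. If such a surface has $b$ boundary circles, then $k+b\le n+2$. Each circle without legs contributes a factor $N$. The other circles are the cycles of a permutation $\tau$ of the legs, and contribute
$$\sum_{i_1,\dots,i_k}E_{i_1i_{\tau(1)}}\cdots E_{i_ki_{\tau(k)}}\in U(\mathfrak{gl}_N).$$

Let this element act on $(\mathbb C^N)^{\otimes d}$, and group the terms according to which legs act on the same tensor factor. Two such legs merge by $E_{ij}E_{lm}=\delta_{jl}E_{im}$. A merger lowers $k$ by one and changes $b$ by $\pm1$, so it does not increase $k+b$.

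Once all legs act on distinct factors, we are left with $N^e$ times a sum of permutations, whose cycles on the legs have some type $\pi$. Here $e+|\pi|+\ell(\pi)\le n+2$. By Schur–Weyl duality, this sum acts on the $V_\lambda$-isotypic component by $p^\#_\pi(\lambda)$. ∎

The logarithm of the Kontsevich integral is a series of connected diagrams [BN, CDM]. So
$$\delta(N,\lambda)=\sum_eN^ef_e(\lambda),\qquad f_e\text{ of weight at most }13-e.$$
By (i), every $f_e$ vanishes on all rectangles.

A rectangle with $x$ columns and $y$ rows has its two atoms at $x$ and $-y$. With $u=x-y$ and $v=xy$, its moments are
$$\mu_2=v,\quad \mu_3=uv,\quad \mu_4=u^2v+v^2,\quad \mu_5=u^3v+2uv^2,\quad \mu_6=u^4v+3u^2v^2+v^3 .$$
These pairs $(u,v)$ are Zariski dense in the plane. Comparing monomials, we see that the only polynomials of weight at most $6$ vanishing on all rectangles are the scalar multiples of
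$$\Delta=\mu_2\mu_4-\mu_3^2-\mu_2^3=\det\begin{pmatrix}1&0&\mu_2\\0&\mu_2&\mu_3\\ \mu_2&\mu_3&\mu_4\end{pmatrix}.$$
Therefore $f_e=0$ for $e\ge8$, and $f_7=\kappa\Delta$ for a constant $\kappa$. By (2), $\kappa\ne0$.

Finally, $\Delta(\lambda)$ is the Gram determinant of the functions $1,t,t^2$ for the transition measure. A non-rectangular diagram has at least three addable boxes, so these functions are independent and $\Delta(\lambda)>0$. Thus $\delta(N,\lambda)$ has degree exactly $7$ in $N$, and vanishes for at most seven values of $N$. This proves (iii), and with it Theorem 1.3.
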